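\documentclass[11pt,a4paper]{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Div}{div}

\title{\textbf{Well-posedness of a gradient flow\\ on diffeomorphism groups via linear operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balehowsky, Karlsson and Modin that their gradient flow for image registration is well posed on Sobolev diffeomorphisms. The force driving the flow is a fixed linear operator applied to a transported tensor field. Local well-posedness then follows from the chain rule, and global existence from Gr\"onwall's inequality in finite dimensions. The same argument lowers the order of the metric needed for global existence to any integer $k>1+\frac12\dim M$.

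\medskip
\noindent\textbf{AMS 2020:} 58D05 (primary); 35F25, 68U10 (secondary)
\end{abstract}

\section{Introduction}

In image registration one looks for a diffeomorphism $\vp$ of a Riemannian manifold $(M,g)$ that brings a template function $I_0$ close to a target function $I_1$. Large deformation matching keeps $\vp$ under control by penalizing its geodesic distance to the identity~\cite{BMTY,Younes}, which is costly to compute. Greedy matching has no penalty and follows the gradient of the mismatch~\cite{CRM,Trouve}. Balehowsky, Karlsson and Modin~\cite{BKM} proposed to keep the gradient flow and to penalize the distortion of the metric instead. With
\[
  I=I_0\circ\vp^{-1},\qquad h=\vp_*g,
\]
the energy is\footnote{The weight is written $\sigma/2$ in \cite{BKM}. We use $\sigma/4$ because it produces exactly the system~\eqref{eq:flow}, for which the theorem of \cite{BKM} is stated. Since $\sigma$ is arbitrary, both conventions are covered. Numbered references to \cite{BKM} follow the arXiv version.}
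\begin{equation}\label{eq:energy}
  E(\vp)=\frac12\lVert I-I_1\rVert_{L^2}^2+\frac{\sigma}{4}\lVert h-g\rVert_{L^2}^2,\qquad \sigma\ge0 .
\end{equation}
Fix $\alpha>0$ and an integer $k\ge1$. The gradient flow of $E$ for the right-invariant metric with inertia operator $(1-\alpha\Delta)^k$ is
\begin{equation}\label{eq:flow}
\begin{aligned}
  &\dot\vp=v\circ\vp,\\
  &(1-\alpha\Delta)^k v=F(\vp)\coloneqq (I-I_1)\nabla I-\sigma\Div_h(h-g),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:div}
  \Div_h(p)_j=\nabla_i(p^{im}h_{jm})-\tfrac12\,p^{im}\nabla_jh_{im}.
\end{equation}
Covariant derivatives, raised indices and the volume form $d\mu$ all refer to $g$. The operator $\Delta$ may be the connection Laplacian or the Hodge Laplacian on vector fields, with the sign that makes $-\Delta\ge0$.

We prove the following theorem.

\begin{teo}\label{teo:main}
Let $(M,g)$ be a smooth, closed, oriented Riemannian manifold of dimension $n$, and let $I_0,I_1\in C^\infty(M)$. For a real number $s>2+n/2$, let $\cD^s(M)$ be the Hilbert manifold of diffeomorphisms of Sobolev class $H^s$.
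\begin{enumerate}
\item Every $\vp_0\in\cD^s(M)$ is the initial value of a unique maximal solution
\[
  \vp\in C^1([0,T),\cD^s(M)),\qquad v\in C([0,T),T_\id\cD^s(M))
\]
of \eqref{eq:flow}, where $T=T(\vp_0)>0$.
\item The map $(t,\vp_0)\mapsto\vp(t)$ is smooth on its domain, which is open in $[0,\infty)\times\cD^s(M)$.
\item If $k>1+n/2$, and in particular if $k\ge s$, then $T=\infty$.
\end{enumerate}
\end{teo}

With the hypothesis $k\ge s$ in the last part, this is \cite[Theorem~1.1]{BKM}. The proof given there has three components. The nonlinear second-order expression $F(\vp)\circ\vp$ is shown to be smooth in local coordinates. The inertia operator, conjugated by right translations, is shown to be a smooth bundle isomorphism, using a result of Ebin and Marsden~\cite{EM} and the inverse function theorem. (As stated, that lemma applies to $(1-\alpha\Delta)^k$ only when $s>2k+n/2$.) Finally, the energy bounds the Riemannian length of a trajectory on a finite time interval. To turn this bound into a limit in $\cD^s(M)$ one needs a completeness theorem, such as that of Bruveris and Vialard~\cite{BV}.

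Our starting point is that $F$ is quadratic in $(I,h)$, while products of transported tensors are again transported. By carrying the products along we make the force linear.

\begin{prop}\label{prop:linear}
Let $q=(I_0,\,I_0^2,\,g,\,g\otimes g)$. There is a linear first-order differential operator $P$ with smooth coefficients such that
\[
  F(\vp)=P(\vp_*q)\qquad\text{for all }\vp\in\cD^s(M).
\]
\end{prop}

This shortens both halves of the proof. In the local half, a single application of the chain rule handles the force and the inertia operator together. We invert the latter one factor at a time, so no operator of order above two is conjugated and no relation between $k$ and $s$ is required. In the global half, the formula shows that a $C^j$ bound on $v$ implies a $C^{j+1}$ bound. Hence only classical flows on $M$ have to be estimated, and neither the Riemannian distance on $\cD^s(M)$ nor its completeness enters.

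Several of the ingredients are borrowed. Treating \eqref{eq:flow} as an ordinary differential equation by conjugating with right translations is the method of \cite{EM}, which was applied to this flow in \cite{BKM}. The energy identity is also from \cite{BKM}. We regard the conjugates as an operator-valued map, as do Escher and Kolev~\cite{EK}; much more general smoothness results of this kind, which we do not use, are in \cite{BHM,BM}. Euclidean embeddings and spanning families of vector fields are familiar substitutes for charts (cf.~\cite{Bruveris}). Combining an energy bound with classical estimates for flows is standard in the work of Trouv\'e and Younes on matching~\cite{Trouve,Younes}.

Section~\ref{sec:setting} fixes the notation and states the background facts that we use. In Section~\ref{sec:structure} we verify Proposition~\ref{prop:linear} and the energy identity. Section~\ref{sec:proof} contains the chain rule lemma and the proof of Theorem~\ref{teo:main}.

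\section{Sobolev setting}\label{sec:setting}

\subsection{Diffeomorphisms and tensors as vector-valued functions}

Fix a smooth embedding $M\subset\R^N$, which need not be isometric. We write $H^r$ and $C^j$ for spaces of functions on $M$ with values in a finite-dimensional vector space, and $\cB(X,Y)$ for the Banach space of bounded linear operators from $X$ to $Y$. The set $\cD^s(M)$ consists of the $C^1$ diffeomorphisms of $M$ that belong to $H^s(M,\R^N)$. Throughout, $s>2+n/2$. We take four standard facts for granted.

\begin{enumerate}
\item[(A)] Let $r>n/2$. Multiplication $H^r\times H^r\to H^r$ is bounded, and $H^{r+j}\subset C^j$ continuously. If $f$ is smooth on an open set $U$ of a Euclidean space, then $u\mapsto f\circ u$ is a smooth map from $\{u\in H^r: u(M)\subset U\}$ to $H^r$. See \cite{Palais} and, for real $r$, \cite{RS}.

\item[(B)] The set $\cD^s(M)$ is a topological group and a smooth submanifold of $H^s(M,\R^N)$. Its tangent vectors at $\vp$ are the maps $\xi\circ\vp$ with $\xi$ an $H^s$ vector field. Composition $H^r\times\cD^s(M)\to H^r$ is continuous for $0\le r\le s$, so $R_\vp u=u\circ\vp$ is a linear automorphism of these spaces $H^r$. See \cite[\S2]{EM} and \cite{IKT}, whose Appendix~B treats real exponents.

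\item[(C)] A strictly positive, formally self-adjoint, elliptic differential operator $L$ of order two on a vector bundle over $M$ is an isomorphism $H^{r+2}\to H^r$ for every real $r$. Moreover, $\langle L^ku,u\rangle_{L^2}\ge c\lVert u\rVert_{H^k}^2$ on $H^{2k}$ for some $c>0$. See \cite[Ch.~III]{LM}.

\item[(D)] A smooth vector field on a Hilbert manifold has unique maximal integral curves. They form a smooth flow with open domain. An integral curve that has a limit at a finite time extends beyond that time. See \cite[Ch.~IV]{Lang}.
\end{enumerate}

Let $\Pi(x)$ be the Euclidean orthogonal projection of $\R^N$ onto $T_xM$. For a function $u$ on $M$, let $Du$ be the matrix of $du\circ\Pi$, with columns $D_1u,\dots,D_Nu$. The chain rule for $\psi\colon M\to M$ reads
\begin{equation}\label{eq:chain}
  D(u\circ\psi)=(Du\circ\psi)\,D\psi .
\end{equation}
We identify a covariant tensor field $\tau$ with the function $\tau(\Pi\,\cdot,\dots,\Pi\,\cdot)$, whose values are multilinear forms on $\R^N$. Then
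\begin{equation}\label{eq:push}
  \vp_*\tau=(\tau\circ\vp^{-1})\big(D(\vp^{-1})\,\cdot,\dots,D(\vp^{-1})\,\cdot\big).
\end{equation}
A differential operator on tensor fields acts on all functions with such values, by first restricting the forms to $TM$.

Vector fields are functions with values in $\R^N$. To extend $1-\alpha\Delta$ to all such functions, write $M\times\R^N=TM\oplus\nu$, choose a metric connection on the normal bundle $\nu$, and set
\[
  L=(1-\alpha\Delta)\oplus(1+\nabla^*\nabla).
\]
By (C), $L\colon H^{r+2}\to H^r$ is an isomorphism. Its inverse maps vector fields to vector fields.

\subsection{Flows of vector fields}

The next estimate is classical (cf.~\cite[Ch.~8]{Younes}). We include its proof.

\begin{lem}\label{lem:gronwall}
Let $j\ge1$ be an integer, and let $v\in C([0,T),C^j)$ be a time-dependent vector field on $M$ with $\int_0^T\lVert v\rVert_{C^j}\,dt<\infty$. Then its flow $\eta_t$ and the inverse $\eta_t^{-1}$ are bounded in $C^j$ for $t\in[0,T)$.
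\end{lem}

\begin{proof}
Extend $v$ to $\R^N$ by a tubular retraction and a cutoff. For $1\le i\le j$, the spatial derivatives of the flow satisfy
\[
  \tfrac{d}{dt}\,\partial^i\eta=(\partial v\circ\eta)\,\partial^i\eta+\rho_i ,
\]
where $\rho_1=0$ and $|\rho_i|$ is at most $\lVert v\rVert_{C^j}$ times a polynomial in $|\partial\eta|,\dots,|\partial^{i-1}\eta|$. Gr\"onwall's inequality and induction on $i$ bound these derivatives in terms of $\int_0^T\lVert v\rVert_{C^j}\,dt$. The same bound holds for $\eta_t^{-1}$, which is the time-$t$ flow of $t'\mapsto -v(t-t')$.
\end{proof}

\section{Structure of the gradient flow}\label{sec:structure}

Since $s>2+n/2$, the fields $I$ and $h$ are of class $C^1$. Both computations in this section therefore involve only classical derivatives.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The product rule, \eqref{eq:div} and $\nabla g=0$ give
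\begin{align*}
  (I-I_1)\nabla_jI&=\tfrac12\nabla_j(I^2)-I_1\nabla_jI,\\
  \Div_h(h-g)_j&=\nabla_i\big(h^{im}h_{jm}-h^i{}_j\big)-\nabla_j\big(\tfrac14h^{im}h_{im}-\tfrac12h^i{}_i\big).
\end{align*}
The right-hand sides are linear first-order expressions in $(I,I^2,h,h\otimes h)=\vp_*q$, and their coefficients depend only on $g$ and $I_1$.
\end{proof}

\begin{lem}\label{lem:energy}
If $\vp(t)$ is a smooth curve in $\cD^s(M)$ and $\dot\vp=v\circ\vp$, then
\[
  \tfrac{d}{dt}E(\vp)=-\langle F(\vp),v\rangle_{L^2}.
\]
\end{lem}

\begin{proof}
The maps $\vp$ and $\vp^{-1}$ are $C^2$ in $(t,x)$, so $I$ and $h$ are $C^1$ in $(t,x)$. Differentiating $\vp^*I=I_0$ and $\vp^*h=g$ gives $\dot I=-v^j\nabla_jI$ and $\dot h=-\cL_vh$. With $p=h-g$ we obtain
\[
  \frac{d}{dt}E(\vp)=-\int_M\Big((I-I_1)\,v^j\nabla_jI+\frac\sigma2\,p^{im}\big(v^j\nabla_jh_{im}+2h_{jm}\nabla_iv^j\big)\Big)\,d\mu .
\]
Integrate the last term by parts and compare with \eqref{eq:div}.
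\end{proof}

\section{Smoothness and well-posedness of the flow}\label{sec:proof}

For $\vp\in\cD^s(M)$ and a linear operator $K$, put
\[
  B(\vp)=D(\vp^{-1})\circ\vp,\qquad K_\vp=R_\vp KR_\vp^{-1}.
\]

\begin{lem}\label{lem:smooth}
The map $B\colon\cD^s(M)\to H^{s-1}$ is smooth. If $K$ is a linear differential operator of order $d\le2$ with smooth coefficients, acting on vector-valued functions, then $\vp\mapsto K_\vp$ is a smooth map $\cD^s(M)\to\cB(H^{s-2+d},H^{s-2})$.
\end{lem}

\begin{proof}
By \eqref{eq:chain} we have $D\vp\,B=\Pi\circ\vp$. Also $\Pi B=B$ and $(\Pi\circ\vp)D\vp=D\vp$. Therefore
\[
  \big(D\vp^\top D\vp+1-\Pi\big)\,B=D\vp^\top .
\]
The matrix in parentheses is positive definite at every point, because $D\vp$ is injective on tangent vectors. As $D\colon H^s\to H^{s-1}$ is bounded and linear, (A) applied to matrix inversion shows that $B$ is smooth.

Every vector field $\xi$ on $M$ equals $\sum_a\xi^aD_a$. Hence each entry of $K$ is a finite sum of operators $f$, $fD_a$, $fD_aD_b$ of order at most $d$, with $f\in C^\infty(M)$. Conjugation respects sums and products, and by \eqref{eq:chain} it sends the factors to
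\[
  f_\vp=f\circ\vp,\qquad (D_a)_\vp=\sum_b B(\vp)_{ba}\,D_b .
\]
By (A), the first is smooth in $\vp$ with values in $\cB(H^{s-2},H^{s-2})$, and the second with values in both $\cB(H^s,H^{s-1})$ and $\cB(H^{s-1},H^{s-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
\emph{Local well-posedness.} By \eqref{eq:push}, the function $Q(\vp)=(\vp_*q)\circ\vp$ is obtained by inserting $B(\vp)$ into every argument of the fixed smooth tensors in $q$. So $Q\colon\cD^s(M)\to H^{s-1}$ is smooth, and by (B) the field $\vp_*q\in H^{s-1}$ depends continuously on $\vp$. By Proposition~\ref{prop:linear} and (C), the second equation of \eqref{eq:flow} has exactly one distributional solution, the vector field
\begin{equation}\label{eq:v}
  v=L^{-k}P(\vp_*q)\in H^{s-2+2k}\subset H^s .
\end{equation}
It too depends continuously on $\vp$. Thus \eqref{eq:flow} is equivalent to
\begin{equation}\label{eq:ode}
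  \dot\vp=(L_\vp^{-1})^k\,P_\vp\,Q(\vp),
\end{equation}
and the right-hand side, being $v\circ\vp$, is tangent to $\cD^s(M)$.

By Lemma~\ref{lem:smooth}, $P_\vp\in\cB(H^{s-1},H^{s-2})$ and $L_\vp\in\cB(H^s,H^{s-2})$ are smooth in $\vp$. The operator $L_\vp=R_\vp LR_\vp^{-1}$ is a product of three isomorphisms, and inversion of bounded operators is smooth. So $L_\vp^{-1}\in\cB(H^{s-2},H^s)$ is smooth in $\vp$. The same holds for its $k$th power, since $H^s\subset H^{s-2}$. The right-hand side of \eqref{eq:ode} is therefore a smooth vector field on $\cD^s(M)$, and (D) gives parts 1 and~2.

\medskip
\emph{Global existence.} Let $k>1+n/2$ and suppose that $T<\infty$. As $k\ge2$, we have $2k-3\ge k-1>n/2$, so (A) gives
\begin{equation}\label{eq:embed}
  H^k\subset C^1,\qquad H^{j-2+2k}\subset C^{j+1}\quad(j\ge1).
\end{equation}
Put $m=\lceil s\rceil$. By \eqref{eq:v} and \eqref{eq:embed} with $j=m-1$, we have $v\in C([0,T),C^m)$. Let $\eta_t$ be the flow of $v$ on $M$, so that $\vp(t)=\eta_t\circ\vp_0$. We claim that
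\begin{equation}\label{eq:claim}
  \int_0^T\lVert v\rVert_{C^j}\,dt<\infty\qquad\text{for }j=1,\dots,m .
\end{equation}

Lemma~\ref{lem:energy}, (C) and $E\ge0$ give $c\int_0^T\lVert v\rVert_{H^k}^2\,dt\le E(\vp_0)$. Since $T<\infty$, this proves \eqref{eq:claim} for $j=1$. Assume \eqref{eq:claim} for some $j<m$. By Lemma~\ref{lem:gronwall}, $\eta_t$ and $\eta_t^{-1}$ are bounded in $C^j$. The field $q_0=(\vp_0)_*q$ lies in $H^{s-1}\subset H^{j-1}$. Differentiating \eqref{eq:push} up to $j-1$ times and changing variables in the $L^2$ norms, we see that
\[
  \vp(t)_*q=(\eta_t)_*q_0
\]
is bounded in $H^{j-1}$. By \eqref{eq:v}, $v$ is then bounded in $H^{j-2+2k}\subset C^{j+1}$. This proves \eqref{eq:claim} by induction. The last step also shows that $v$ is bounded in $C^m$.

By Lemma~\ref{lem:gronwall} once more, $\eta_t$ and $\eta_t^{-1}$ are bounded in $C^m$. Hence $v\circ\eta_t$ is bounded in $C^m\subset H^s$, and $\dot\vp=R_{\vp_0}(v\circ\eta_t)$ is bounded in $H^s$. It follows that $\vp(t)$ converges in $H^s(M,\R^N)$ to a map $\vp_T\colon M\to M$ as $t\to T$. The inverses $\vp(t)^{-1}=\vp_0^{-1}\circ\eta_t^{-1}$ are bounded in $C^2$. By the Arzel\`a--Ascoli theorem they converge in $C^1$ along a sequence $t_i\to T$, and the limit is an inverse of $\vp_T$. Thus $\vp_T\in\cD^s(M)$. By (D) the solution extends beyond $T$, which contradicts maximality.
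\end{proof}

\begin{rem}
The condition $k>1+n/2$ does not involve $s$. If it holds and $\vp_0$ is smooth, Theorem~\ref{teo:main} applies for every $s>2+n/2$, and the solutions agree by uniqueness. The flow then exists for all $t\ge0$ in the group of smooth diffeomorphisms. For images in two or three dimensions, $k=3$ suffices.
\end{rem}

\end{document}
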